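\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\g{\mathfrak g}
\def\dd{\mathfrak d}
\def\CC{\mathbb C}
\def\KK{\mathbb K}
\def\RR{\mathcal R}
\def\rk{\mathop{\mathrm{rk}}\nolimits}
\def\ad{\mathop{\mathrm{ad}}\nolimits}
\def\End{\mathop{\mathrm{End}}\nolimits}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\title[Lie algebras of class four without left-symmetric structures]
{On nilpotent Lie algebras of class four without left-symmetric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Left-symmetric algebras are the dendriform dialgebras of the variety of Lie algebras.
We construct nilpotent Lie algebras of class~4 with rational structure constants
which carry no left-symmetric structure over any field of characteristic zero.
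Hence Milnor's question on affine structures has a negative answer already
for nilpotent groups of class~4. By a theorem of Scheuneman, this class is the least possible.
\end{abstract}

\maketitle

\section{Introduction}

In 1963 E.~B.~Vinberg \cite{Vinberg}, working on homogeneous convex cones,
and M.~Gerstenhaber \cite{Gerst}, working on the cohomology of rings,
came to the algebras now known as left-symmetric, or pre-Lie.
The product of such an algebra satisfies
\begin{equation}\label{eq:LS}
a\cdot(b\cdot c)-b\cdot(a\cdot c)=[a,b]\cdot c,
\quad\mbox{where } [a,b]=a\cdot b-b\cdot a .
\end{equation}
The commutator is then a Lie bracket, and the product is called
a left-symmetric structure on the resulting Lie algebra.
Over the reals, these structures correspond to left-invariant affine structures
(flat torsion-free connections) on a Lie group, see the survey \cite{Burde06}.

In 1977 J.~Milnor \cite{Milnor} asked whether every simply connected solvable Lie group
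has a complete left-invariant affine structure, and whether every
torsion-free virtually polycyclic group is the fundamental group of a compact
complete affine manifold. For nilpotent groups of class at most~3, an affirmative answer
had been obtained in 1974 by J.~Scheuneman \cite{Scheu}.

In general the answer is negative. Y.~Benoist \cite{Benoist} published in 1995
a nilpotent Lie algebra of dimension 11 and class 10 without left-symmetric structures.
Further examples were given by D.~Burde and F.~Grunewald \cite{BG},
and in 1996 D.~Burde \cite{Burde96} reached dimension 10 and class~9.
These algebras are filiform, and the proofs show that they have no faithful module of
dimension $\dim\g+1$. In 2016 D.~Bachiller \cite{Bach} used such an algebra
to find a finite $p$-group which is not the multiplicative group of a brace.

The first case beyond Scheuneman's theorem, that of class~4, was studied in 1997 by
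K.~Dekimpe and M.~Hartl \cite{DH}, who obtained positive results under additional assumptions.
As far as we know, the general question for class~4 has remained open,
and no counterexample of class less than~9 has been published.

Left-symmetric algebras also arise from Rota---Baxter operators \cite{Aguiar}
and from the splitting of the Lie operad \cite{BBGN}.
In 2011 V.~Yu.~Gubarev and P.~S.~Kolesnikov \cite{GK} showed that a split structure on a space $A$
can be encoded, for every variety, by an ordinary algebra $\hat A=A\oplus A'$ of that variety.
The identities of $A$ become the identities of $\hat A$ with some arguments taken from $A'$.
They used this double to construct embeddings. For Lie algebras, it corresponds to the classical description of left-symmetric structures by bijective cocycles.

This paper settles the problem of the least class.
We prove that {\em there exist nilpotent Lie algebras of class $4$ over $\mathbb Q$
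which have no left-symmetric structure, complete or not, over any field of characteristic zero}
(Theorem~\ref{thm:Main}). The corresponding statements for nilmanifolds
and for finite $p$-groups follow.

Here is the mechanism. Our algebra is $\g=X\oplus\CC y\oplus W\oplus Z$, where
$X\oplus W\oplus Z$ is a large generic graded Lie algebra with degrees $1,2,3$.
The latter has a left-symmetric structure with
\[
x\cdot w=\tfrac23\,[x,w],\quad x\in X,\ w\in W .
\]
We show that this formula is forced in every left-symmetric structure on $\g$.
A count of parameters gives it up to errors of small rank, and then the errors are shown to vanish.
The single extra vector $y$ turns two elements of $W$ into commutators of length three,
for which the natural coefficient would be $\frac34$.
A short computation shows that the value $\frac23$ is impossible for both of them at once.

Two tools are borrowed from elsewhere: a tangent space argument which bounds the slice rank
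of a bilinear map (A.~Cohen and G.~Moshkovitz \cite{CM}), and
S.~A.~Amitsur's lemma on locally linearly dependent operators \cite{Amitsur}.
We prove the versions that we need.

\section{Left-symmetric algebras and their doubles}

Unless stated otherwise, spaces are finite-dimensional over $\CC$.
For an algebra $A$, put $L_u(a)=u\cdot a$ and $R_u(a)=a\cdot u$.
Let $A'$ be a second copy of the space $A$. The {\em double} of $A$ is
the anticommutative algebra $\hat A=A\oplus A'$ with
\[
[a,b]=a\cdot b-b\cdot a,\quad [a,b']=(a\cdot b)',\quad [a',b']=0,\quad a,b\in A .
\]

\begin{prop}[{\cite[Theorem~2]{GK} for the variety of Lie algebras}]\label{prop:Double}
An algebra $A$ is left-symmetric if and only if $\hat A$ is a Lie algebra.
\end{prop}

Indeed, \eqref{eq:LS} is the Jacobi identity for $a,b,c'$, and its cyclic sum
is the Jacobi identity for $a,b,c$.
Thus a left-symmetric structure on $\g$ yields a $\g$-module $M=A'$ and a bijective map
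$q:\g\to M$, $q(a)=a'$, which is a cocycle: $q([a,b])=aq(b)-bq(a)$.
Conversely, over any field a bijective cocycle defines the left-symmetric structure
$a\cdot b=q^{-1}(aq(b))$. In this form the correspondence is classical, see \cite{Burde06}.
Every vector $u'$ of the double gives one more cocycle:
\begin{equation}\label{eq:Cocycle}
R_u[a,b]=a\cdot R_ub-b\cdot R_ua .
\end{equation}
In particular, $\ker R_u$ is a Lie subalgebra.

\begin{exmp}
A positively graded Lie algebra has the left-symmetric structure
$a\cdot b=\frac{j}{i+j}[a,b]$, where $\deg a=i$, $\deg b=j$.
This is the source of the numbers $\frac23$ and $\frac34$ above.
\end{exmp}

Passing to cocycles allows us to change the module and keep the Lie algebra.

\begin{lem}\label{lem:Nil}
If a nilpotent Lie algebra $\g$ has a left-symmetric structure, then it has one
in which all operators $L_u$ are nilpotent.
\end{lem}

\begin{proof}
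Extend the module $A'$ to $M=\CC v\oplus A'$ by setting $av=a'$.
Since $\g$ is nilpotent, $M$ is the direct sum of its nonzero generalized weight spaces $M_\chi$.
The weights $\chi$ are characters of $\g$, and $\chi=0$ occurs because $M/A'$ is trivial.
The formula $a\circ m=am-\chi(a)m$ defines a nilpotent action on $M_\chi$,
and $M_\chi$ is generated by the component $v_\chi$ of $v$.
Hence $M_\chi=\CC v_\chi\oplus N_\chi$, where $N_\chi=\g\circ M_\chi$.

Let $N$ be the direct sum of all the modules $(N_\chi,\circ)$ and of one trivial module $\CC$
for each weight $\chi\ne0$. The map $q:\g\to N$ with components $a\circ v_\chi$ and $\chi(a)$ is a cocycle.
It is injective since $a'=\sum_\chi(a\circ v_\chi+\chi(a)v_\chi)$, and
it is bijective since $\dim N=\dim M-1=\dim\g$.
\end{proof}

\section{Lie algebras defined by generic trilinear forms}

Let $Z=\CC^4$ with basis $\varepsilon_1,\dots,\varepsilon_4$, and define $\zeta_0\in Z^*$
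by $\zeta_0(\varepsilon_i)=i$. Denote by $z_\alpha$, $\alpha=1,\dots,16$, the vectors
$\varepsilon_i$ and $\varepsilon_i\pm\varepsilon_j$ ($i>j$), rescaled so that $\zeta_0(z_\alpha)=1$.
No two of them are proportional. Three distinct indices form a {\em collinear triple}
if the corresponding vectors are linearly dependent. We use the following properties.

\begin{itemize}
\item[(C1)] Every index lies in a set of four indices any three of which are collinear.
\item[(C2)] For every $\gamma$, the planes of the collinear triples containing $\gamma$ span~$Z$.
\item[(C3)] An operator for which all $z_\alpha$ are eigenvectors is scalar.
\end{itemize}

The quadruples $\varepsilon_i,\varepsilon_j,\varepsilon_i\pm\varepsilon_j$ give (C1) and (C3).
For (C2), use in addition the relations
$(\varepsilon_i\pm\varepsilon_j)-(\varepsilon_i-\varepsilon_k)=\varepsilon_k\pm\varepsilon_j$.

Given $d\ge1$, set $X=\bigoplus_\alpha X_\alpha$ with $X_\alpha=\CC^d$, and let
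$e_\alpha$ be the projection onto $X_\alpha$.
Put $W=X^*=\bigoplus_\alpha W_\alpha$, where $W_\alpha=X_\alpha^*$.
Let $\Psi_d$ be the space of trilinear forms $\psi(a;b,c)$ on $X$ which are
skew-symmetric in $b,c$ and satisfy
\begin{equation}\label{eq:Psi}
\psi(a;b,c)z_\alpha+\psi(b;c,a)z_\beta+\psi(c;a,b)z_\gamma=0,
\quad a\in X_\alpha,\ b\in X_\beta,\ c\in X_\gamma .
\end{equation}
This space is defined over $\mathbb Q$.
For $i=1,2$, let $\xi_i\in W_i$ be the first coordinate function on $X_i$, and put
$\omega(a,b)=\xi_1(a)\xi_2(b)-\xi_2(a)\xi_1(b)$.

\begin{defn}
For $\psi\in\Psi_d$, let $\g=\g_d(\psi)$ be the anticommutative algebra
$X\oplus\CC y\oplus W\oplus Z$ of dimension $n=32d+5$ with
\[
\begin{gathered}
{}[a,b]=\psi(\,\cdot\,;a,b)+\omega(a,b)y,\quad
[a,y]=\xi_1(a)\xi_1+\xi_2(a)\xi_2,\\
[a,w]=\sum_\alpha w(e_\alpha a)z_\alpha
\end{gathered}
\]
for $a,b\in X$, $w\in W$. The space $Z$ is central, and
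$\dd=\CC y\oplus W\oplus Z$ is abelian.
\end{defn}

We write $\pi_X$, $\pi_W$, $\pi_Z$ for the projections of $\g$ onto the summands.

\begin{prop}\label{prop:Lie}
The algebra $\g_d(\psi)$ is a nilpotent Lie algebra of class~$4$.
\end{prop}

\begin{proof}
For $a,b,c\in X$, the $Z$-component of the Jacobi identity is \eqref{eq:Psi},
and the $W$-component is $\omega\wedge\xi_i=0$.
For $a,b,y$, the identity holds because $[[a,b],y]=0$ and
\[
[a,[b,y]]=\xi_1(a)\xi_1(b)z_1+\xi_2(a)\xi_2(b)z_2
\]
is symmetric in $a,b$. In the remaining cases it is trivial.
Further, $[\g,\g]\subseteq\dd$ and $[\g,\dd]\subseteq\langle\xi_1,\xi_2\rangle+Z$,
so commutators of length four are central.
By the last displayed formula, they are not all zero.
\end{proof}

The next lemma collects the facts on bilinear maps that we need.
Part (a) is the argument of \cite{CM}, and (b) is a form of Amitsur's lemma \cite{Amitsur}.

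\begin{lem}\label{lem:Bilinear}
Let $f:U_1\times U_2\to U_3$ be a bilinear map, and put $f_u=f(u,\cdot)$.

{\rm(a)} If the variety $\{u\mid\rk f_u\le r\}$ has codimension at most $r$, then there are
subspaces $U_i'\subseteq U_i$, $i=1,2$, of codimension at most $r$ such that
$f(U_1',U_2')$ spans a space of dimension at most~$r$.

{\rm(b)} If no $f_u$ is injective, then $\rk f(\cdot,v)<\dim U_2$ for some $v\ne0$.

{\rm(c)} If the $s^2$ vectors $f(u_i,v_j)$ are linearly dependent for all
$u_1,\dots,u_s$ and $v_1,\dots,v_s$, then the conclusion of {\rm(a)} holds with $r=s^2+2s$.
\end{lem}

\begin{proof}
Let $C\subseteq U_1$ be an irreducible variety, and let $u_0$ be a smooth point of $C$ at which
$\rk f_u$ takes its largest value on $C$. Near $u_0$, the kernels of $f_u$ form a vector bundle over $C$.
Differentiating $f(u(t),v(t))=0$ along curves in this bundle, we get
\[
f(T_{u_0}C,\ker f_{u_0})\subseteq \mathop{\mathrm{Im}} f_{u_0}.
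\]
To obtain (a), take for $C$ a component of the largest dimension. To obtain (b), take $C=U_1$.

Under the assumption of (c), one of the vectors, say $f(u_1,v_1)$, is a combination
of the others on a dense constructible set of tuples. Fix suitable $u_i,v_j$ with $i,j\ge2$,
and let $S$, $T$ be their spans. Let $\bar f$ be $f$ taken modulo the span of $f(S,T)$.
For $(u,v)$ in a dense set there are $u'\in S$, $v'\in T$ with
$\bar f(u,v)=\bar f(u,v')+\bar f(u',v)$, that is, $\bar f(u-u',v-v')=0$.
Therefore the zero set of $\bar f$ has a component of codimension at most $2s$.
Its projection to $U_1$ has codimension at most $2s$, and the nonempty fibers have codimension at most $2s$ in $U_2$.
Now apply (a) to $\bar f$ with $r=2s$.
\end{proof}

Call $\psi\in\Psi_d$ {\em generic} if its coordinates in a rational basis of $\Psi_d$
are algebraically independent over $\mathbb Q$. Genericity is used through two observations.

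\begin{itemize}
\item[(G1)] Suppose a generic $\psi$ satisfies a system of linear equations, not necessarily homogeneous,
of rank $r$ on $\Psi_d$. If the system is defined over a field of transcendence degree $N$, then $r\le N$.
Indeed, the coordinates of $\psi$ generate a field of transcendence degree at most $N+\dim\Psi_d-r$.

\item[(G2)] Take any basis of $X$ which is a union of bases of the $X_\alpha$.
Attach to each three-element subset $\{a,b,c\}$ of this basis the three values of $\psi$ that occur in \eqref{eq:Psi}.
As $\psi$ runs over $\Psi_d$, these values run over all linear relations between $z_\alpha,z_\beta,z_\gamma$,
independently for different subsets. This is because \eqref{eq:Psi} is alternating in $a,b,c$.
\end{itemize}

\begin{lem}\label{lem:Slices}
Let $\psi$ be generic, and let $\Gamma,P\subseteq X$ be subspaces with
$\dim e_\alpha\Gamma\ge s$ and $\dim e_\alpha P\ge s+p$ for some $\alpha$.
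Suppose that $\Gamma$, $P$, and the restriction of $\psi$ to $\Gamma\times P\times P$
are defined over a field of transcendence degree $N$. Then $s\binom p2\le N$.
\end{lem}

\begin{proof}
Choose a basis of $X_\alpha$ that contains $s$ vectors from $e_\alpha\Gamma$ and $p$ other vectors from $e_\alpha P$.
By (G2), restriction to $\Gamma\times P\times P$ has rank at least $s\binom p2$
already on those forms in $\Psi_d$ which factor through $e_\alpha$. Apply (G1).
\end{proof}

From now on we let $d$ grow. Fix an infinite set of values of $d$, a non-principal ultrafilter on it,
and a generic $\psi$ for each of these $d$. Vectors, subspaces, maps, and scalars are
families indexed by $d$. All assertions, including estimates $O(\cdot)$ and $o(\cdot)$,
are understood along the ultrafilter. Note that if a property is proved for every family of vectors, then for almost all $d$
it holds for all vectors, since otherwise the exceptions would form a family.

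A subspace is {\em small} if its dimension is $o(d)$, and {\em large} if its codimension is $o(d)$.
The symbol $X'$ denotes a large subspace of $X$, which may be reduced finitely many times within a proof.
We always assume that $X'=\bigoplus X'_\alpha$ with $X'_\alpha\subseteq X_\alpha$,
and that $\xi_1,\xi_2$ vanish on $X'$.
Thus $[a,b]=\psi(\,\cdot\,;a,b)\in W$ for $a\in X'$, $b\in X$.

\begin{lem}\label{lem:Span}
If $\alpha\ne\beta$, then $[X'_\alpha,X'_\beta]$ is the sum of all $W_\gamma$ such that
$z_\gamma\in\langle z_\alpha,z_\beta\rangle$. In particular, $[X',X']=W$ and $[\g,\g]=\dd$.
\end{lem}

\begin{proof}
By \eqref{eq:Psi}, the bracket lies in this sum. If it is smaller, then
$\psi(x;X'_\alpha,X'_\beta)=0$ for a nonzero $x$ from the sum of the corresponding spaces $X_\gamma$.
This system is defined over a field of transcendence degree $o(d^2)$, because
$X'_\alpha$ and $X'_\beta$ are points of Grassmannians of dimension $o(d^2)$.
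Take a basis that contains the nonzero components of $x$ and $d-o(d)$ other vectors from each of $X'_\alpha$, $X'_\beta$.
By (G2), the system has rank at least $d^2-o(d^2)$, contrary to (G1).
\end{proof}

Families of scalars form an algebraically closed field $\KK$, an ultrapower of $\CC$.
Let $\RR$ be the $\KK$-algebra of families of operators on $X$ modulo the ideal of operators of rank $o(d)$.
Tensor products of its elements are taken over $\KK$. For $A\in\RR$, write
$A_1=A\otimes1\otimes1$, $A_2=1\otimes A\otimes1$, $A_3=1\otimes1\otimes A$.

Identify two trilinear forms on $X$ if they agree on a large subspace. The classes form
a right $\RR^{\otimes3}$-module, in which $A\otimes B\otimes C$ sends $t(a,b,c)$ to $t(Aa,Bb,Cc)$.
There are three ways to emphasize an argument of $\psi$:
\[
\psi_1(a,b,c)=\psi(a;b,c),\quad \psi_2(a,b,c)=\psi(b;c,a),\quad \psi_3(a,b,c)=\psi(c;a,b).
\]

\begin{prop}\label{prop:Transfer}
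Suppose $\psi_1O^1+\psi_2O^2+\psi_3O^3=0$ for some $O^1,O^2,O^3\in\RR^{\otimes3}$. Then
\[
(e_\alpha\otimes e_\beta\otimes e_\gamma)(\lambda_1O^1+\lambda_2O^2+\lambda_3O^3)=0
\]
whenever $\lambda_1z_\alpha+\lambda_2z_\beta+\lambda_3z_\gamma=0$. The indices need not be distinct.
\end{prop}

\begin{proof}
Write $O^\nu=\sum o^\nu_{ijk}F_i\otimes F_j\otimes F_k$, where $F_1,\dots,F_r\in\RR$ are linearly independent
and each $F_i$ is represented by operators with image in a single space $X_{\alpha(i)}$.
The hypothesis says that, for $a,b,c\in X'$,
\begin{equation}\label{eq:Expanded}
\sum_{\nu,i,j,k}o^\nu_{ijk}\,\psi_\nu(F_ia,F_jb,F_kc)=0 .
\end{equation}
The nontrivial linear combinations of the $F_i$ that have the least rank form a family which is nonzero in $\RR$.
So all nontrivial combinations have rank at least $\delta d$, for a constant $\delta>0$.

Choose a maximal sequence $a_1,\dots,a_l\in X'$ such that all the vectors $F_ia_m$ are linearly independent,
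and let $H$ be their span. By Lemma~\ref{lem:Bilinear}(b), some nontrivial combination of the $F_i$
induces a map $X'\to X/H$ of rank less than $r$. Hence $rl\ge\delta d-o(d)$.

Extend the vectors $F_ia_m$ to a basis as in (G2), and consider the equations \eqref{eq:Expanded} for
$(a,b,c)=(a_m,a_{m'},a_{m''})$, $m<m'<m''$.
Different triples $(i,j,k)$ and different equations involve different three-element subsets of the basis.
If the conclusion fails, then $\sum_\nu\lambda_\nu o^\nu_{ijk}\ne0$ for some $i,j,k$ and some relation $\lambda$ between
$z_{\alpha(i)},z_{\alpha(j)},z_{\alpha(k)}$, so each of the equations is nontrivial on $\Psi_d$.
We obtain a system of rank $\binom l3$ defined over a field of transcendence degree $O(d^2)$.
This contradicts (G1).
\end{proof}

In particular, $\psi_3O=0$ implies $(e_\alpha\otimes e_\beta\otimes e_\gamma)O=0$
both for $\alpha=\beta=\gamma$ and for every collinear triple.

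\begin{lem}\label{lem:Scalar}
Let $h\in\RR$, $\mu\in\KK$. If
$(e_\alpha\otimes e_\beta\otimes e_\gamma)(h_1+h_2+h_3-3\mu)=0$ for all collinear triples, then $h=\mu$.
\end{lem}

\begin{proof}
Reduce the first tensor factor modulo $\KK e_\alpha$. We get $e_\alpha h=\mu_\alpha e_\alpha$ with $\mu_\alpha\in\KK$.
Then $\mu_\alpha+\mu_\beta+\mu_\gamma=3\mu$ for all collinear triples, and (C1) gives $\mu_\alpha=\mu$.
\end{proof}

\section{Left-symmetric products up to small rank}

In this section we assume that, for each of the chosen $d$, the algebra $\g=\g_d(\psi)$
has a left-symmetric structure in which all $L_u$ are nilpotent.

\begin{lem}\label{lem:W}
There are subspaces $W^\circ\subseteq W$ and $\g^\circ\subseteq\g$ of codimension $O(1)$, and
$S^\circ\subseteq\g$ of dimension $O(1)$, such that $W^\circ\cdot\g^\circ\subseteq S^\circ$.
Moreover, $W\cdot W^\circ=W^\circ\cdot W=0$.
\end{lem}

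\begin{proof}
Define a bilinear map $f:\g^*\times\g\to X=W^*$ by $w(f(\phi,u))=\phi(w\cdot u)$.
Put $s=10^6$, and suppose that the vectors $x_{ij}=f(\phi_i,u_j)$, $1\le i,j\le s$, are linearly independent.
By \eqref{eq:Cocycle}, for $a,b\in X$ we have
\[
\psi(x_{ij};a,b)=\phi_i(a\cdot R_{u_j}b)-\phi_i(b\cdot R_{u_j}a)-\omega(a,b)\phi_i(y\cdot u_j).
\]
Both the right-hand sides and the vectors $x_{ij}$ are defined over the field generated by the coefficients of
the bilinear forms $\phi_i(a\cdot b)$ on $\g$, the operators $R_{u_j}$, and the vectors $u_j$.
Its transcendence degree is at most $3sn^2$.
For some $\alpha$, the vectors $e_\alpha x_{ij}$ span a space of dimension at least $s^2/16$.
Lemma~\ref{lem:Slices} with $P=X$ gives
\[
\frac{s^2}{16}\binom{d-s^2/16}{2}\le3s(32d+5)^2,
\]
which is false for large $d$. Thus Lemma~\ref{lem:Bilinear}(c) applies to $f$, and this is the first assertion.

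If $w\in W^\circ$, then $R_w=L_w-\ad w$ has rank $O(1)$. Its kernel is a large subalgebra,
so it contains $W$ by Lemma~\ref{lem:Span}. It remains to recall that $[W,W]=0$.
\end{proof}

\begin{lem}\label{lem:XX}
There are a large subspace $X'$ and a small subspace $S\subseteq X\oplus\CC y\oplus Z$
such that $X'\cdot X'\subseteq W\oplus S$.
\end{lem}

\begin{proof}
For $x\in X$, define $\hat x\in\g^*$ by $\hat x(u)=(\pi_Wu)(x)$. Put $s=\lfloor\sqrt d\rfloor$.
In each $X_\alpha$, choose an $s$-dimensional space of vectors $x$ such that $\hat x$ vanishes on $S^\circ$, $\xi_1$, $\xi_2$.
Let $\Gamma$ be the sum of these spaces. Then $\hat x([\g,\dd])=0$ for $x\in\Gamma$.
By Lemma~\ref{lem:W}, the subspace
\[
V=\{u\in\g\mid\hat x(\dd\cdot u)=0\mbox{ for all }x\in\Gamma\}
\]
has codimension $O(s)$.

Fix $x\in\Gamma$, and put $T(a,b,c)=\hat x(a\cdot(b\cdot c))$. For $u\in V$ and $a,b\in\g$ we have
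\[
T(a,b,u)=T(b,a,u),\quad T(u,a,b)=T(u,b,a).
\]
The first equality follows from \eqref{eq:LS}, and the second from $u\cdot[a,b]=[a,b]\cdot u+[u,[a,b]]$.

Suppose that $c$ and $c\cdot c$ lie in $V$. Such elements $c$ form a variety of codimension $O(s)$.
The subspace $U=\{a\in V\mid a\cdot c\in V\}$ also has codimension $O(s)$. For $a,b\in U$,
\[
\hat x((a\cdot c)\cdot(b\cdot c))=T(b,a\cdot c,c)=T(b,c,a\cdot c)=T(b,a,c\cdot c)+T(b,[c,a],c).
\]
The last summand equals $\hat x([c,a]\cdot(b\cdot c))=0$, and $T(b,a,c\cdot c)$ is symmetric in $a,b$.
Hence $\hat x([a\cdot c,b\cdot c])=0$. In other words, $\psi(\Gamma;P,P)=0$ for $P=\pi_X(U\cdot c)$.

The spaces $\Gamma$ and $P$ are defined over a field of transcendence degree at most $2n^2$.
By Lemma~\ref{lem:Slices}, $\dim P=O(d^{3/4})$. Thus $\rk(\pi_XR_c)=O(d^{3/4})$, uniformly
for all $c$ in a variety of codimension $O(s)$. Apply Lemma~\ref{lem:Bilinear}(a) to $f(c,a)=\pi_X(a\cdot c)$.
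\end{proof}

For $a,b,c\in X$, put $\theta(a,b,c)=(\pi_W(b\cdot c))(a)$. Then
\begin{equation}\label{eq:Skew}
\theta(a,b,c)-\theta(a,c,b)=\psi(a;b,c).
\end{equation}
For $\zeta\in Z^*$, put $D_\zeta=\sum_\alpha\zeta(z_\alpha)e_\alpha$.
Thus $\zeta([a,w])=w(D_\zeta a)$ and $D_{\zeta_0}=1$.

\begin{prop}\label{prop:TwoThirds}
{\rm(a)} For every $\phi\in\g^*$ there is a large subspace $X'$ such that
$\phi(a\cdot w)=\frac23\phi([a,w])$ for all $a\in X'$, $w\in W$.

{\rm(b)} There is a large subspace $X'$ such that $\theta(a,b,c)=\frac12\psi(a;b,c)$
for $a\in X'$, $b\in X'_\beta$, $c\in X'_\gamma$, $\beta\ne\gamma$.
\end{prop}

\begin{proof}
Let $\pi:\g\to Z$ be an arbitrary linear projection onto $Z$.
Define $\rho_\zeta\in\End X$ by $\zeta\pi(a\cdot w)=w(\rho_\zeta a)$, so that
$\zeta\pi(w\cdot a)=w((\rho_\zeta-D_\zeta)a)$.
With $S$ from Lemma~\ref{lem:XX}, we may assume $\pi(X'\cdot S)=0$.
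Applying $\zeta\pi$ to \eqref{eq:LS}, we obtain for $a,b,c\in X'$
\begin{equation}\label{eq:Basic}
\theta(\rho_\zeta a,b,c)-\theta(\rho_\zeta b,a,c)=\psi((\rho_\zeta-D_\zeta)c;a,b).
\end{equation}
We shall prove that $\rho_\zeta=\frac23D_\zeta$ in $\RR$.
This gives (a), since every $\phi$ is a difference of two functionals of the form $\zeta\pi$.

First, $\rho=\rho_{\zeta_0}$ is invertible in $\RR$. Indeed, if $Q$ is a projection onto $\ker\rho$, then
\eqref{eq:Basic} yields $\psi_3Q^{\otimes3}=0$. By Proposition~\ref{prop:Transfer},
$(e_\alpha Q)^{\otimes3}=0$ for all $\alpha$, so $Q=0$ in $\RR$.

Fix $\zeta$ and put
\[
D=D_\zeta,\quad N=\rho^{-1}\rho_\zeta,\quad g=\rho-1,\quad H=\rho N-D,\quad t(a,b,c)=\theta(\rho a,b,c).
\]
Subtract from \eqref{eq:Basic} the same relation for $\zeta_0$ with $b$ replaced by $Nb$. The result is
\begin{equation}\label{eq:Sylvester}
t(N_1-N_2)=\psi_3(H_3-g_3N_2).
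\end{equation}
For $t'(a,b,c)=t(a,c,b)$, this reads $t'(N_1-N_3)=-\psi_2(H_2-g_2N_3)$.
By \eqref{eq:Skew}, $t-t'=\psi_1\rho_1$. Multiplying the last equality by $(N_1-N_2)(N_1-N_3)$,
we eliminate $t$ and $t'$ and get $\psi_1O^1+\psi_2O^2+\psi_3O^3=0$, where
\begin{equation}\label{eq:Eliminated}
\begin{gathered}
O^1=\rho_1(N_1-N_2)(N_1-N_3),\\
O^2=(H_2-g_2N_3)(N_2-N_1),\quad O^3=(H_3-g_3N_2)(N_3-N_1).
\end{gathered}
\end{equation}

Next, we show that $N$ is algebraic over $\KK$. It suffices to find, for each $e=e_\alpha$,
a nonzero polynomial $p$ with $ep(N)=0$. We may suppose that $e$ and $eN$ are linearly independent.
Let $L$ be their span. By Proposition~\ref{prop:Transfer}, the tensor
\[
e^{\otimes3}O^1=e\rho N^2\otimes e\otimes e-e\rho N\otimes(eN\otimes e+e\otimes eN)+e\rho\otimes eN\otimes eN
\]
equals $e^{\otimes3}O^2$, which lies in $L\otimes\RR\otimes\RR$. Hence $e\rho$ and $e\rho N^2$ lie in $L$.
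Since $e\rho\ne0$, we have $e\rho=e\,l(N)$ for a nonzero polynomial $l$.
Now $e\,l(N)N^2\in L$ is the required relation.

Let $p$ be the minimal polynomial of $N$, and let $\lambda\in\KK$ be a root of $p$.
Let $P\ne0$ be the value of $p(x)/(x-\lambda)$ at $N$, so that $NP=\lambda P$.
Take any $e=e_\alpha$ with $eP\ne0$. Multiply \eqref{eq:Sylvester} by $P\otimes P\otimes1$.
The left-hand side vanishes, and Proposition~\ref{prop:Transfer} gives $eP\otimes eP\otimes e(H-\lambda g)=0$.
Thus
\[
0=e(H-\lambda g)=e\rho(N-\lambda)+(\lambda-\zeta(z_\alpha))e .
\]
Multiplying by $P$ on the right, we conclude that
\begin{equation}\label{eq:Eigen}
\lambda=\zeta(z_\alpha),\quad e\rho(N-\lambda)=0 .
\end{equation}

Suppose $\lambda$ is a multiple root. Then $P=(N-\lambda)P'$ for a polynomial $P'$ in $N$.
The tensor $(P\otimes P'+P'\otimes P)\otimes1$ is also annihilated by $N_1-N_2$.
Multiply \eqref{eq:Sylvester} by it, and use Proposition~\ref{prop:Transfer} together with $e(H-\lambda g)=0$.
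We get $eP\otimes eP\otimes eg=0$, so $e\rho=e$.
Then \eqref{eq:Eigen} gives $eP=e(N-\lambda)P'=0$, a contradiction.

Hence all roots are simple, and the elements $P$ are nonzero multiples of the spectral idempotents of $N$.
By \eqref{eq:Eigen}, $e_\alpha N=\zeta(z_\alpha)e_\alpha$ for all $\alpha$.
This means that $N=D$, i.e., $\rho_\zeta=\rho D_\zeta$.

Now choose $\zeta$ so that the numbers $t_\alpha=\zeta(z_\alpha)$ are distinct.
By \eqref{eq:Eigen}, $e_\alpha\rho(D-t_\alpha)=0$, so $\rho$ commutes with all $e_\alpha$.
For a collinear triple, the relation between the vectors is
\[
(t_\beta-t_\gamma)z_\alpha+(t_\gamma-t_\alpha)z_\beta+(t_\alpha-t_\beta)z_\gamma=0,
\]
as one sees by applying $\zeta_0$ and $\zeta$. Use it in Proposition~\ref{prop:Transfer}
for the elements \eqref{eq:Eliminated}, where now $N=D$ and $H=gD$.
All three summands have the nonzero factor $(t_\alpha-t_\beta)(t_\alpha-t_\gamma)(t_\beta-t_\gamma)$.
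After cancelling it, we are left with
\[
(e_\alpha\otimes e_\beta\otimes e_\gamma)(\rho_1+\rho_2+\rho_3-2)=0 .
\]
By Lemma~\ref{lem:Scalar}, $\rho=\frac23$. This proves (a).

For (b), put $\eta=\theta-\frac12\psi_1$. By \eqref{eq:Skew}, $\eta$ is symmetric in its last two arguments.
Substitute $\rho_\zeta=\frac23D_\zeta$ into \eqref{eq:Basic} and use \eqref{eq:Psi}. We get
$\eta(a,b,c)z_\alpha=\eta(b,a,c)z_\beta$ for $a\in X'_\alpha$, $b\in X'_\beta$, $c\in X'_\gamma$.
So $\eta(a,b,c)=0$ if $\alpha\ne\beta$ and, by symmetry, also if $\alpha\ne\gamma$.
\end{proof}

So far, all arguments have been taken from large subspaces. The next statement allows one of them to be arbitrary.

\begin{lem}\label{lem:Right}
For every $u\in\g$ there are large subspaces $X'\subseteq X$ and $W'\subseteq W$ such that
$X'\cdot u\subseteq W$ and $W'\cdot u=0$.
\end{lem}

\begin{proof}
Put $h=\pi_XR_u|_X$ and $M=\pi_ZR_u|_Z$, and let $k\in\End X$ be the transpose of $\pi_WR_u|_W$.
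We may assume that $R_ua\in ha+W^\circ$ for $a\in X'$.
By \eqref{eq:Cocycle} and Lemmas \ref{lem:W} and~\ref{lem:XX}, for $a,b$ in a large subspace we have
\begin{equation}\label{eq:Derivation}
R_u[a,b]\equiv\theta(\,\cdot\,,a,hb)-\theta(\,\cdot\,,b,ha)
\end{equation}
modulo the small subspace $S+S^\circ+Z$.
By Lemma~\ref{lem:Span}, it follows that $R_u$ maps a large subspace $W'\subseteq W$ into $W$.

Apply $\pi_Z$ to the equality $R_u[b,w]=b\cdot R_uw-w\cdot R_ub$, where $b\in X'$, $w\in W'$.
By Proposition~\ref{prop:TwoThirds}(a) and $W\cdot W^\circ=0$, we get
$M[b,w]=\frac23[b,R_uw]+\frac13[hb,w]$. That is,
\[
3D_{\zeta M}=2kD_\zeta+D_\zeta h\quad\mbox{in $\RR$, for all }\zeta\in Z^* .
\]
For $\alpha\ne\beta$, this gives $2\zeta(z_\beta)e_\alpha ke_\beta+\zeta(z_\alpha)e_\alpha he_\beta=0$ for all $\zeta$.
Hence $h$ and $k$ commute with all $e_\alpha$.
The diagonal blocks show that $\zeta(z_\alpha)=0$ implies $\zeta(Mz_\alpha)=0$.
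By (C3), $M$ is a scalar $\mu$, and then $2k=3\mu-h$.

Evaluate the $W$-component of \eqref{eq:Derivation} at $c\in X'$, taking $a\in X'_\alpha$, $b\in X'_\beta$, $\alpha\ne\beta$.
By Proposition~\ref{prop:TwoThirds}(b),
$2\psi(kc;a,b)=\psi(c;a,hb)+\psi(c;ha,b)$, i.e.,
\[
\psi_3(h_1+h_2+h_3-3\mu)(e_\alpha\otimes e_\beta\otimes1)=0 .
\]
Proposition~\ref{prop:Transfer} and Lemma~\ref{lem:Scalar} give $h=k=\mu$ in $\RR$.
Therefore $L_u=R_u+\ad u$ acts as the scalar $\mu$ on a large subspace of $W$.
Since $L_u$ is nilpotent, $\mu=0$, and the lemma follows.
\end{proof}

\section{Nonexistence of left-symmetric structures}

\begin{thm}\label{thm:Main}
For every sufficiently large $d$, there is a nonempty Zariski open set of forms $\psi\in\Psi_d$
for which $\g_d(\psi)$ has no left-symmetric structure.
Consequently, there is a nilpotent Lie algebra of class $4$ and dimension $32d+5$ over $\mathbb Q$
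which has no left-symmetric structure over any field of characteristic zero.
Its reductions modulo all sufficiently large primes have none either.
\end{thm}

\begin{proof}
The forms $\psi$ for which a left-symmetric structure exists make up a constructible set.
If the first assertion fails, then for infinitely many $d$ this set is dense, and so contains a generic form.
By Lemma~\ref{lem:Nil}, we are in the situation of the previous section.
We begin by turning its approximate statements into exact ones.

\begin{lem}\label{lem:Sigma}
We have $Z\cdot\g=\g\cdot Z=0$. There is a linear map $\sigma:\g\to X$ which vanishes on $\g\cdot\g$ and satisfies
$w\cdot u=[w,\sigma u]$ for all $w\in W$, $u\in\g$.
\end{lem}

\begin{proof}
Fix $u\in\g$, and take $X'$ and $W'\subseteq W^\circ$ from Lemma~\ref{lem:Right}.
Since they are large, there are $a\in X'_\alpha$ and $w\in W'$ with $w(a)=1$. Then
\[
z_\alpha\cdot u=[a,w]\cdot u=a\cdot(w\cdot u)-w\cdot(a\cdot u)=0 .
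\]
As $Z$ is central, the first assertion follows.

Let $\phi\in\g^*$ vanish on $Z$. By Proposition~\ref{prop:TwoThirds}(a), we may assume $\phi(X'\cdot W)=0$.
For $a,b\in X'$, the functional $\phi$ then vanishes on
\begin{equation}\label{eq:abu}
[a,b]\cdot u=a\cdot(b\cdot u)-b\cdot(a\cdot u).
\end{equation}
By Lemma~\ref{lem:Span}, $\phi(W\cdot u)=0$. Thus $W\cdot\g$ and $\g\cdot W$ lie in $Z$,
and Proposition~\ref{prop:TwoThirds}(a) becomes
\begin{equation}\label{eq:Approx}
a\cdot w=\tfrac23[a,w],\quad w\cdot a=\tfrac13[w,a],\quad a\in X',\ w\in W .
\end{equation}
If $a\in X'_\alpha$, $b\in X'_\beta$, $\alpha\ne\beta$, then the element \eqref{eq:abu} lies in $\langle z_\alpha,z_\beta\rangle$.
By Lemma~\ref{lem:Span}, this plane contains $W_\alpha\cdot u$.
Since $\beta$ is arbitrary, $W_\alpha\cdot u\subseteq\CC z_\alpha$.
As $W_\alpha^*=X_\alpha$, there is a unique $\sigma u\in X$ with $w\cdot u=[w,\sigma u]$ for all $w\in W$.
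Finally, $w\cdot(u\cdot v)=u\cdot(w\cdot v)+[w,u]\cdot v=0$, so $\sigma(u\cdot v)=0$.
\end{proof}

Note that $\sigma$ vanishes on $\dd=[\g,\g]$.

\begin{lem}\label{lem:Third}
We have $\sigma x=\frac13x$ for all $x\in X$.
\end{lem}

\begin{proof}
Put $\tau=\sigma|_X-\frac13$ and $r=\rk\tau$. Consider the linear map
\[
\Theta:Z^*\otimes X\to(\ker\sigma/Z)^*,\quad \Theta(\zeta\otimes x)(u)=\zeta\pi_Z(x\cdot u).
\]
Since $\tau$ is injective on $X\cap\ker\sigma$, we have
\begin{equation}\label{eq:Upper}
\rk\Theta\le\dim W+1+r .
\end{equation}

To bound the rank from below, fix $x\in X$. Choose $X'$ so that \eqref{eq:Approx} holds and $X'\cdot x\subseteq W$.
Let $a\in X'_\alpha$, $b\in X'_\beta$, $\alpha\ne\beta$. Then
\[
a\cdot(b\cdot x)-b\cdot(a\cdot x)=[[a,b],\sigma x]=[a,[b,\sigma x]]-[b,[a,\sigma x]].
\]
On each side, the first term lies in $\CC z_\alpha$ and the second in $\CC z_\beta$.
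Hence $a\cdot(b\cdot x)=[a,[b,\sigma x]]$, and
\begin{multline*}
x\cdot(a\cdot b)=a\cdot(b\cdot x)+a\cdot[x,b]+[x,a]\cdot b\\
=[a,[b,\sigma x]]-\tfrac23[a,[b,x]]+\tfrac13[b,[a,x]].
\end{multline*}
Let $J\in\End Z$ satisfy $Jz_\alpha=-z_\alpha$, $Jz_\beta=z_\beta$.
Symmetrizing in $a,b$ and applying $J$ to \eqref{eq:Psi}, we find
\begin{equation}\label{eq:Quadric}
x\cdot(a\cdot b+b\cdot a)=[a,[b,\tau x]]+[b,[a,\tau x]]=\sum_\gamma\psi(e_\gamma\tau x;a,b)Jz_\gamma .
\end{equation}

Suppose $\sum_{i=1}^4\zeta_i\otimes v_i\in\ker\Theta$, where the $\zeta_i$ form a basis of $Z^*$.
Define $F_\gamma:Z\to X_\gamma$ by $F_\gamma(z)=\sum_i\zeta_i(z)e_\gamma\tau v_i$.
Choose one subspace $X'$ for all four vectors $v_i$.
Since $a\cdot b+b\cdot a\in\ker\sigma$, formula \eqref{eq:Quadric} gives
\[
\psi\Big(\sum_\gamma F_\gamma(Jz_\gamma);X'_\alpha,X'_\beta\Big)=0 .
\]
By Lemma~\ref{lem:Span}, $F_\gamma(Jz_\gamma)=0$ whenever $z_\gamma\in\langle z_\alpha,z_\beta\rangle$.
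Taking $\beta=\gamma$, we get $F_\gamma(z_\gamma)=0$.
If $\alpha,\beta,\gamma$ is a collinear triple, then $z_\gamma$ and $Jz_\gamma$ span its plane,
so $F_\gamma$ vanishes on this plane. By (C2), all $F_\gamma$ are zero, i.e., all $v_i$ lie in $\ker\tau$.

For $x\in\ker\tau$ and $w\in W$, we have $x\cdot w=\frac23[x,w]$.
So the restriction of $\Theta(\sum\zeta_i\otimes v_i)$ to $W$ gives $\sum D_{\zeta_i}v_i=0$.
The map $Z^*\otimes\ker\tau\to X$, $\zeta\otimes x\mapsto D_\zeta x$, has rank at least $\dim\ker\tau$ because $D_{\zeta_0}=1$.
Therefore $\dim\ker\Theta\le3(\dim X-r)$, and $\rk\Theta\ge\dim X+3r$.
Comparing with \eqref{eq:Upper}, we obtain $2r\le1$, so $r=0$.
\end{proof}

It remains to use the vector $y$. By Lemmas \ref{lem:Sigma} and~\ref{lem:Third}, $\g\cdot\g\subseteq\dd$ and
\[
u\cdot w=\tfrac23[u,w],\quad w\cdot u=\tfrac13[w,u],\quad u\in\g,\ w\in W+Z .
\]
The nilpotent operators $L_u$ act trivially on the line $\dd/(W+Z)$, so $\g\cdot y\subseteq W+Z$.

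For $i=1,2$, choose $x_i\in X_i$ with $\xi_i(x_i)=1$. Put
\[
x_i\cdot x_j\equiv\mu_{ij}y\pmod{W+Z},\qquad s_{ij}=x_i\cdot(x_j\cdot y),\qquad p=y\cdot y ,
\]
and $c_{ij}=[x_i,[x_j,y]]$. Then
\[
\mu_{12}-\mu_{21}=1,\quad c_{11}=z_1,\quad c_{22}=z_2,\quad c_{12}=c_{21}=0,
\]
and $x_i\cdot(y\cdot x_j)=s_{ij}-\frac23c_{ij}$.
Identity \eqref{eq:LS} for $x_i,y,x_j$ reads $s_{ij}-\frac23c_{ij}-\mu_{ij}p=-\frac13c_{ij}$, that is,
\begin{equation}\label{eq:First}
s_{ij}=\tfrac13c_{ij}+\mu_{ij}p .
\end{equation}
Identity \eqref{eq:LS} for $x_1,x_2,x_j$ gives
$y\cdot x_j\equiv\mu_{2j}\,x_1\cdot y-\mu_{1j}\,x_2\cdot y\pmod Z$. Multiplying by $x_i$ on the left, we get
\begin{equation}\label{eq:Second}
s_{ij}-\tfrac23c_{ij}=\mu_{2j}s_{i1}-\mu_{1j}s_{i2}.
\end{equation}
Substitute \eqref{eq:First} into \eqref{eq:Second}. The pairs $(i,j)=(1,1),(2,1),(2,2),(1,2)$ yield, respectively,
\[
6\mu_{11}p=\mu_{12}z_1,\quad \mu_{11}z_2\in\CC p,\qquad
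6\mu_{22}p=-\mu_{21}z_2,\quad \mu_{22}z_1\in\CC p .
\]
At least one of $\mu_{12},\mu_{21}$ is nonzero.
If $\mu_{12}\ne0$, then $\mu_{11}\ne0$, and the first two relations put both $z_1$ and $z_2$ in $\CC p$.
If $\mu_{21}\ne0$, the last two relations do the same.
But $z_1$ and $z_2$ are linearly independent. This contradiction proves the first assertion of the theorem.

Rational points are Zariski dense in $\Psi_d$, so we may take $\psi$ to be rational.
Left-symmetric structures on $\g_d(\psi)$ are then the solutions of a finite system
of polynomial equations over $\mathbb Q$. It has no complex solutions, so by the Nullstellensatz
the polynomials generate the unit ideal over $\mathbb Q$.
Hence there are no solutions in any field of characteristic zero or of sufficiently large characteristic.
\end{proof}

\begin{remark}
By \cite{Scheu}, the class $4$ cannot be lowered. The dimension of our examples is large,
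and we have not computed a value of $d$ that suffices.
\end{remark}

\section{Affine manifolds and braces}

Fix a rational Lie algebra $\g$ of dimension $n$ from Theorem~\ref{thm:Main}.
Let $G$ be the simply connected Lie group with Lie algebra $\g\otimes\mathbb R$.
It has no left-invariant affine structure. By \cite{Malcev}, $G$ contains a lattice $\Gamma$.

\begin{cor}[cf. \cite{Benoist}]
There is a finitely generated torsion-free nilpotent group of class $4$ which is not
the fundamental group of a compact complete affine manifold.
\end{cor}

\begin{proof}
By a theorem of D.~Fried, W.~Goldman, and M.~Hirsch \cite{FGH}, a compact complete affine manifold
with nilpotent fundamental group is the quotient of a simply connected nilpotent Lie group,
endowed with a left-invariant affine structure, by a lattice.
A simply connected nilpotent Lie group is determined by any of its lattices \cite{Malcev}.
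So $\Gamma$ is not the fundamental group of such a manifold.
\end{proof}

A finite group is the multiplicative group of a left brace if and only if it acts simply transitively
by affine transformations on an abelian group, see \cite{Bach}.

\begin{cor}[cf. \cite{Bach}]
For every sufficiently large prime $p$, there is a group of order $p^n$, exponent $p$, and class $4$
which is not the multiplicative group of a left brace.
\end{cor}

\begin{proof}
We follow Bachiller's reduction. Let $p>n$ be large, let $\g_p$ be the reduction of $\g$ modulo $p$,
and let $G_p$ be the group attached to $\g_p$ by the Lazard correspondence.
Suppose $G_p$ acts simply transitively on an abelian group $B$ by $g(b)=\lambda_g(b)+q(g)$.
The endomorphism $\nu=\lambda_g-1$ satisfies $\nu^n=0$, so
\[
0=q(g^p)=\sum_{j=0}^{n-1}\binom p{j+1}\nu^jq(g).
\]
The operator on the right is $p$ times an automorphism of $B$. Since $q$ is onto, $pB=0$.

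Thus $G_p$ acts on $\mathbb F_pv\oplus B$ by unitriangular matrices of size $n+1$, where $gv=v+q(g)$.
Taking logarithms, we obtain an action of $\g_p$. If $av=0$, then $\exp a$ fixes $v$, so $a=0$.
Hence $a\mapsto av$ is a bijective cocycle $\g_p\to B$, contrary to Theorem~\ref{thm:Main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aguiar}
M.~Aguiar,
Pre-Poisson algebras, Lett. Math. Phys. 54 (2000) 263--277.

\bibitem{Amitsur}
S.~A.~Amitsur,
Generalized polynomial identities and pivotal monomials,
Trans. Amer. Math. Soc. 114 (1965) 210--226.

\bibitem{Bach}
D.~Bachiller,
Counterexample to a conjecture about braces,
J. Algebra 453 (2016) 160--176.

\bibitem{BBGN}
C.~Bai, O.~Bellier, L.~Guo, X.~Ni,
Splitting of operations, Manin products, and Rota---Baxter operators,
arXiv:1106.6080.

\bibitem{Benoist}
Y.~Benoist,
Une nilvari\'et\'e non affine,
J. Differential Geom. 41 (1995) 21--52.

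\bibitem{Burde96}
D.~Burde,
Affine structures on nilmanifolds,
Internat. J. Math. 7 (1996) 599--616.

\bibitem{Burde06}
D.~Burde,
Left-symmetric algebras, or pre-Lie algebras in geometry and physics,
Cent. Eur. J. Math. 4 (2006) 323--357.

\bibitem{BG}
D.~Burde, F.~Grunewald,
Modules for certain Lie algebras of maximal class,
J. Pure Appl. Algebra 99 (1995) 239--254.

\bibitem{CM}
A.~Cohen, G.~Moshkovitz,
Structure vs. randomness for bilinear maps,
Discrete Analysis (2022), paper no.~12.

\bibitem{DH}
K.~Dekimpe, M.~Hartl,
Affine structures on 4-step nilpotent Lie algebras,
J. Pure Appl. Algebra 120 (1997).

\bibitem{FGH}
D.~Fried, W.~Goldman, M.~W.~Hirsch,
Affine manifolds with nilpotent holonomy,
Comment. Math. Helv. 56 (1981) 487--523.

\bibitem{Gerst}
M.~Gerstenhaber,
The cohomology structure of an associative ring,
Ann. of Math. 78 (1963) 267--288.

\bibitem{GK}
V.~Yu.~Gubarev, P.~S.~Kolesnikov,
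On embedding of dendriform algebras into Rota---Baxter algebras,
arXiv:1107.6021 (July 2011).

\bibitem{Malcev}
A.~I.~Malcev,
On a class of homogeneous spaces (Russian),
Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949) 9--32.

\bibitem{Milnor}
J.~Milnor,
On fundamental groups of complete affinely flat manifolds,
Adv. Math. 25 (1977) 178--187.

\bibitem{Scheu}
J.~Scheuneman,
Affine structures on three-step nilpotent Lie algebras,
Proc. Amer. Math. Soc. 46 (1974) 451--454.

\bibitem{Vinberg}
E.~B.~Vinberg,
The theory of homogeneous convex cones (Russian),
Trudy Moskov. Mat. Obshch. 12 (1963) 303--358.

\end{thebibliography}
\end{document}
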